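# Far-apart paths in arbitrary graphs: An analog of Menger's theorem with polylogarithmic radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coarse Menger conjecture and the coarse grid conjecture are both false [Nguyen, Scott, Seymour 2025; Albrechtsen, Davies 2025]. We show that both become true, in every $n$-vertex graph, once the radii of the balls involved may grow polylogarithmically with $n$.

Given vertex sets $S$ and $T$, we find in polynomial time either $k$ paths from $S$ to $T$ at pairwise distance more than $d$, or $k-1$ balls of radius $d(100\log n)^{2k-2}$ that meet every such path. The number of balls is optimal, and the known counterexample forces radius $\Omega(\log n)$ already for $k=3$. Combining this with Gyárfás' path argument, we deduce that every graph with no $K$-fat $h\times h$ grid minor has a tree decomposition whose bags are covered by $O_h(1)$ balls of radius $K(100\log n)^{O_h(1)}$.

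## 1 Introduction

By Menger's theorem, the only obstruction to $k$ disjoint paths between vertex sets $S$ and $T$ is a separator of $k-1$ vertices. If the paths must be far apart, the natural obstruction is a separator made of $k-1$ balls. The *coarse Menger conjecture* of Georgakopoulos and Papasoglu [8] and of Albrechtsen, Huynh, Jacobs, Knappe, and Wollan [3] asserts that there is no other. That is, if there are no $k$ paths at pairwise distance more than $d$, then $S$ is separated from $T$ by $k-1$ balls whose radius depends only on $k$ and $d$.

The conjecture holds for $k=2$ [3, 8] and in graphs of bounded pathwidth [18]. With more balls allowed, it holds in graphs of bounded degree [6, 10]. However, Nguyen, Scott, and Seymour refuted it for $k=3$ and $d=2$ [15], and later showed that no bounded number of balls suffices [17].

The coarse grid conjecture [8] has a similar history. It states that graphs with no fat grid minor are quasi-isometric to graphs of bounded treewidth. Equivalently [11, 16], they should have tree decompositions whose bags are covered by boundedly many balls of bounded radius. The analogous statement for induced minors is true in graphs of bounded degree [12], but Albrechtsen and Davies [2] disproved the conjecture. For general graphs excluding a fat minor, Bonnet, Le, Pilipczuk, and Pilipczuk [4] obtained balanced separators covered by roughly $\sqrt n$ balls.

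The counterexamples are large. The one in [15] is built on a binary tree whose depth is linear in the radius $\ell$ to be defeated, and it has $2^{O(\ell)}$ vertices. So it only shows that the radius must be $\Omega(\log n)$, and it leaves the following question open.

> Do the two conjectures fail badly, or only by a polylogarithmic factor?

One of our tools was developed for hereditary graph classes, where separators made of a few neighborhoods usually come from Gyárfás' path argument.

**Theorem 1** (Gyárfás [9]; see [7] for this form). *Every graph $G$ with nonnegative vertex weights has an induced path $Q$ such that each component of $G-N[Q]$ has at most half of the total weight.*

Majewski, Masařík, Novotná, Okrasa, Pilipczuk, Rzążewski, and Sokołowski [14] proved an analog for graphs with no long induced claw. They cut a Gyárfás path into pieces, remove a *shell* around the start of each piece, and hand the pieces to a linking theorem. Their key idea is that every round of shells shrinks the remaining pieces by a constant factor, so $O(\log n)$ rounds suffice. In their setting the logarithm later turned out to be removable [5].

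Our proof has a similar trade, one shell for one constant factor, in a setting where the logarithm cannot be removed. Our shells are nested rather than side by side. The logarithm then appears in the radius, and the number of balls stays exact.

**Theorem 2.** *Given a graph $G$ with $n\ge2$ vertices, sets $S,T\subseteq V(G)$, and integers $k,d\ge1$, one can in polynomial time find either*

- *$k$ paths from $S$ to $T$ at pairwise distance more than $d$, or*
- *at most $k-1$ balls of radius $d(100\log n)^{2k-2}$ that together meet every $S$–$T$ path.*

We know of no earlier polylogarithmic bound for general graphs and $k\ge 3$, even with more balls allowed.

We then feed pieces of Gyárfás paths to Theorem 2, much as such pieces are handed to a linking theorem in [14]. This gives balanced separators.

**Theorem 3.** *For every $h$ there is $c$ with the following property. Let $K\ge1$ be an integer, and let $G$ be a graph with $n\ge2$ vertices and no $K$-fat $h\times h$ grid minor. Then for all nonnegative vertex weights, $G$ has a balanced separator that is a union of at most $c$ balls of radius $K(100\log n)^c$.*

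A final halving recursion gives the coarse grid theorem with polylogarithmic radius.

**Theorem 4.** *For every $h$ there is $c'$ such that every graph $G$ as in Theorem 3 has a tree decomposition in which each bag is covered by at most $c'$ balls of radius $K(100\log n)^{c'}$.*

Section 2 collects definitions and cited results. Section 3 proves Theorem 2, Section 4 proves Theorems 3 and 4, and Section 5 lists what remains open.

##  2 Preliminaries

**Notation.** Graphs are finite and logarithms have base 2. We identify a subgraph with its vertex set when convenient. For a graph $G$ we put $\lambda:=\lfloor\log|V(G)|\rfloor+1$.

By $N^r[X]$ we denote the set of vertices at distance at most $r$ from $X$. A *ball* of radius $r$ is a set $N^r[\{v\}]$. Two sets are *$d$-far* if their distance in $G$ exceeds $d$. A set $Z$ is a *balanced separator* if each component of $G-Z$ has at most half of the total weight.

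A subgraph $F$ of $G$ is *$(\sigma,\Delta)$-tame* if for all $u,v\in V(F)$,
$$\operatorname{dist}_G(u,v)\le\sigma\quad\Longrightarrow\quad\operatorname{dist}_F(u,v)\le\Delta .$$
In particular, the components of such a subgraph are pairwise $\sigma$-far.

**Fat minors and realizations.** A graph $\Gamma$ is a *$K$-fat minor* of $G$ if there are connected sets $B_v$ for $v\in V(\Gamma)$ and $B_u$–$B_v$ paths $P_{uv}$ for $uv\in E(\Gamma)$ with the following property. Any two of these sets and paths are at distance at least $K$, except for the pairs $B_v,P_e$ with $v\in e$.

We work with a more flexible notion. Let $J$ be a multigraph. We regard its vertices and edges as subgraphs, where an edge includes its ends. A *$d$-realization* of $J$ in $G$ assigns to each vertex and edge $x$ of $J$ a nonempty connected set $\varphi(x)\subseteq V(G)$ so that

- $\varphi(e)$ meets $\varphi(v)$ whenever $v$ is an end of $e$, and
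- $\varphi(x)$ and $\varphi(y)$ are $d$-far whenever $x$ and $y$ are disjoint in $J$.

We extend $\varphi$ to subgraphs of $J$ by taking unions. Connected subgraphs are mapped to connected sets, and vertex-disjoint subgraphs to $d$-far sets.

**Observation 5.** *Let $\Gamma'$ be obtained from $\Gamma$ by subdividing every edge twice. If $\Gamma'$ is a minor of $J$ and $J$ has a $K$-realization in $G$, then $\Gamma$ is a $K$-fat minor of $G$.*

*Proof.* Fix a minor model of $\Gamma'$ in $J$. For $v\in V(\Gamma)$, let $J_v$ be the subgraph induced by the branch sets of $v$ and of its neighbors in $\Gamma'$. For $e\in E(\Gamma)$, let $J_e$ be induced by the branch sets of the two vertices subdividing $e$. These subgraphs are connected, and two of them intersect only if they are $J_v$ and $J_e$ with $v\in e$. Put $B_v:=\varphi(J_v)$, and let $P_{uv}$ be a shortest $B_u$–$B_v$ path inside $\varphi(J_{uv})$. ∎

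Besides Theorem 1 and Menger's theorem, we use two classical results.

**Theorem 6** (Robertson, Seymour [20]). *For every planar graph $\Gamma$ there is $w$ such that every graph of treewidth at least $w$ has $\Gamma$ as a minor.*

**Theorem 7** (Kővári, Sós, Turán [13]). *For fixed $t$, a bipartite graph with $m$ vertices on each side and no $K_{t,t}$ subgraph has $O(m^{2-1/t})$ edges.*

## 3 Main result

We first outline the proof. Suppose we have $r$ paths that are very far apart, and we want $r+1$. As in the usual proof of Menger's theorem, we look for an augmenting sequence of *leaps* between the paths. Such sequences also drive the coarse arguments in [3, 8, 18].

The difficulty is that two leaps may be close to each other. Joining them by a short path is harmless in itself. However, two joining paths may again be close, and the cascade can continue until it reaches one of the $r$ paths. This is the mechanism behind the counterexample of [15]. We show that each further layer of the cascade doubles the number of vertices involved, so it stops after $\log n$ layers.

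The following lemma makes this precise. It loosely parallels the accounting of [14] read from the bottom up, and its proof resembles the analysis of union by rank.

**Lemma 8 (Shells).** *Given $X\subseteq V(G)$ and an integer $\sigma\ge1$, one can in polynomial time find a set $\Omega$ with $X\subseteq\Omega\subseteq N^{\sigma\lambda}[X]$ such that $G[\Omega]$ is $(\sigma,2\sigma\lambda)$-tame.*

*Proof.* We start with $\Omega:=X$ and maintain the following invariant.

> If $v\in\Omega$ and $\operatorname{dist}_G(v,X)\ge j\sigma$ for an integer $j\ge0$, then the ball of radius $j\sigma$ around $v$ in $G[\Omega]$ has at least $2^j$ vertices.

As $2^\lambda>|V(G)|$, the invariant implies $\operatorname{dist}_G(v,X)<\sigma\lambda$ for all $v\in\Omega$.

Suppose that $u,v\in\Omega$ violate tameness. Add to $\Omega$ a shortest $u$–$v$ path of $G$. This adds at least one vertex, and the invariant persists for the old vertices.

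Let $w$ be a new vertex with $\operatorname{dist}_G(w,X)\ge j\sigma$, where $j\ge1$. Then $u$ and $v$ are at distance at least $(j-1)\sigma$ from $X$, so $j-1<\lambda$. In the old graph $G[\Omega]$, the balls of radius $(j-1)\sigma$ around $u$ and $v$ have at least $2^{j-1}$ vertices each. They are disjoint, because $u$ and $v$ were at distance more than $2\sigma\lambda$ there. In the new graph, both lie within distance $j\sigma$ of $w$. So the invariant holds for $w$, and we repeat until $G[\Omega]$ is tame. ∎

**Corollary 9.** *Let $X$ be connected, let $Z\subseteq X$ with $1\le|Z|\le3$, and let $\sigma\ge1$ be an integer. Then $N^{\sigma\lambda}[X]$ contains a $(\sigma,4\sigma\lambda)$-tame tree that contains $Z$ and has all its leaves in $Z$.*

*Proof.* Take $\Omega$ from Lemma 8, and let $F$ be a tree in $G[\Omega]$ that contains $Z$ and has the fewest edges. Let $u,v\in V(F)$ be at distance at most $\sigma$ in $G$. They are joined in $G[\Omega]$ by a path $R$ of length at most $2\sigma\lambda$.

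At most one inner vertex of the $u$–$v$ path of $F$ lies in $Z$ or has degree three. If this path is longer than $4\sigma\lambda$, it has a subpath longer than $2\sigma\lambda$ with no such inner vertex. Replacing that subpath by $R$ gives a connected subgraph that contains $Z$ and has fewer edges, a contradiction. ∎

**Stations and leaps.** Let $H$ and $\Delta$ be positive integers, and let $F$ be a $(5H,\Delta)$-tame forest in $G$. The *height* of a vertex is its distance from $F$. A vertex is *low* if its height is at most $H$, and *high* otherwise. For each low vertex we fix a shortest path to $F$, called its *leg*. The end of the leg in $F$ is its *foot*. By tameness,

$$\text{the feet of adjacent low vertices are at distance at most }\Delta\text{ in }F. \tag{1}$$

A *leap* is a path whose inner vertices are high and whose ends have height at least $H$. The *legs of a leap* are the legs of its low ends. They have length exactly $H$.

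A *system of stations* is a family of subtrees of $F$, called *stations*, that are at pairwise distance more than $\Delta$ in $F$ and cover all vertices whose degree in $F$ is not two. The remaining edges of $F$ form paths, each joining two stations. We call these paths *tracks*.

The next lemma says that leaps may be treated as far apart, provided that we allow some of them to be merged.

**Lemma 10.** *Let $d\ge1$ and $H\ge9d\lambda$. Fix a system of stations and a family $\mathcal L$ of leaps. Suppose that every leg of these leaps ends in a station, and that each station receives at most two legs, counted with multiplicity. Then one can in polynomial time find disjoint connected sets, called* groups, *with the following properties.*

1. *Each leap lies in a group, and each group lies in $N^{2H}[\bigcup\mathcal L]$.*
2. *Let $J$ be the multigraph whose vertices are the stations and groups, and whose edges are the tracks and the legs of the leaps. Here a leg joins the group of its leap to the station of its foot. Then $\varphi(x):=x$ is a $d$-realization of $J$.*

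*Proof.* If two stations or tracks are disjoint in $J$, then every path of $F$ between them meets two stations, and so is longer than $\Delta$. Hence

$$\text{stations and tracks that are disjoint in }J\text{ are }5H\text{-far}. \tag{2}$$

We build the groups from three kinds of connected sets.

*Blobs.* Apply Lemma 8 to $\bigcup\mathcal L$ with $\sigma=3d$, and call the components of $G[\Omega]$ blobs. They are pairwise $3d$-far, and their vertices have height at least $H-3d\lambda\ge6d$.

*Rods.* The *top* of a leg consists of its vertices of height at least $4d$. Two legs ending in the same station are *tied* if some path of length at most $2d$ joins the top of one of them to the other leg. A tied pair gives one rod, consisting of such a path and all vertices of height at least $2d$ on the two legs. The top of each untied leg is a rod by itself.

Rods are connected, have height at least $2d$, and lie within distance $H+2d$ of their station. They are pairwise $2d$-far. For rods of the same station this holds by definition, and otherwise by (2).

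*Connectors.* For each rod and blob at distance at most $d$, we take a shortest path between them. Its vertices have height at least $5d$.

The groups are the components of the subgraph induced by all blobs, rods, and connectors. Property 1 is immediate. Moreover, the top of each leg lies in the group of its leap.

We check that groups are pairwise $d$-far. Consider two of the building blocks at distance at most $d$.

- Two blobs coincide, and so do two rods.
- A rod and a blob are joined by a connector.
- If one is a connector and the other is a blob or a connector, then the blobs involved are within distance $3d$, so they coincide.
- If one is a connector and the other is a rod, then the rods involved are within distance $2d$, so they coincide.

In each case the two blocks lie in the same group.

Groups have height at least $2d$, so they are $d$-far from all stations and tracks. A leg lies within distance $H$ of its station. By (2), it is therefore $d$-far from every station, track, or leg that is disjoint from it in $J$.

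It remains to compare a leg $L$ with a group other than its own. The top of $L$ lies in its own group, so it is $d$-far from the others. Suppose a vertex $v$ of some group is within distance $d$ of the rest of $L$. Then $v$ has height less than $5d$, so it lies on a rod. By (2), this rod belongs to the station of $L$. It is not the top of a leg that is not tied to $L$, since such a top is $2d$-far from $L$. So it is the rod of $L$, and $v$ lies in the group of $L$. ∎

We can now augment. To avoid special cases at the ends of the paths, we assume that the terminals hang on long pendant paths.

**Lemma 11 (Augmentation).** *Let $d\ge1$ and $D:=400d\lambda^2$. Let $S$ and $T$ be disjoint sets of vertices of degree one. Assume each of these vertices is an end of a path longer than $D$ whose inner vertices have degree two in $G$. Given $r\ge1$ pairwise $D$-far $S$–$T$ paths, one can in polynomial time find either $r+1$ pairwise $d$-far $S$–$T$ paths, or $r$ balls of radius $D$ that meet every $S$–$T$ path.*

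*Proof.* Put $H:=9d\lambda$, $\Delta:=20H\lambda$, and $m:=\Delta+1$. Then $D\ge 2m+H$ and $D\ge 10H\lambda+5H$.

By Corollary 9 with $\sigma=5H$, we replace each given path by a $(5H,\Delta)$-tame path with the same ends, lying within distance $5H\lambda$ of the old one. (It is a shortest path in the set provided by Lemma 8.) We call the new paths *lanes*. They are pairwise $5H$-far, so their union $F$ is $(5H,\Delta)$-tame. Every vertex of $S\cup T$ that is not an end of a lane is high.

We number the vertices of each lane $0,1,\dots$ starting from $S$, and call these numbers *positions*. A *cut* is a vector $c=(c_1,\dots,c_r)$ of positions, one on each lane. We will examine polynomially many cuts. If for one of them the balls of radius $D$ around the $r$ chosen vertices meet every $S$–$T$ path, we return these balls. So assume that this never happens.

A leap *departs* at the foot of its first vertex and *lands* at the foot of its last vertex, provided these vertices are low.

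**Claim 12.** *For every examined cut $c$ there is a leap that*

- *starts at a high vertex of $S$, or departs from some lane $a$ at a position at most $c_a-2m$, and*
- *ends at a high vertex of $T$, or lands on some lane $b$ at a position at least $c_b+2m$.*

*Proof.* Let $Q$ be an $S$–$T$ path avoiding the $r$ balls. The foot of each low vertex of $Q$ is more than $2m$ positions away from the chosen vertex on its lane. Call the low vertex *left* if its foot comes before the chosen vertex, and *right* otherwise. By (1), a left vertex is not adjacent to a right one. The first vertex of $Q$ is high or left, and the last one is high or right.

Let $v$ be the first right vertex of $Q$, or the last vertex of $Q$ if there is none. Let $u$ be the last left vertex before $v$, or the first vertex of $Q$ if there is none. All vertices between $u$ and $v$ are high. Each low end of this subpath has a high neighbor, so it has height exactly $H$. Thus the subpath is the required leap. ◁

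Start with $c=(0,\dots,0)$ and apply Claim 12 repeatedly. When the leap found lands on lane $b$ at position $y$, set $c_b:=y$. The coordinates only increase, so eventually a leap ends in $T$, and we stop.

We now select a subsequence, going backwards from the last leap. Suppose the current leap departs from lane $a$ at position $x$. When it was found we had $c_a\ge x+2m>0$, so an earlier leap landed at position $c_a$. Its *predecessor* is the *earliest* leap that lands on lane $a$ at a position $y\ge x+m$. We call $(x,y)$ a *junction* and continue from the predecessor, until we reach a leap that starts in $S$. Let $\mathcal L$ be the selected leaps, in the order in which they were found.

Fix a lane $a$ and list its junctions in this order as $(x_1,y_1),\dots,(x_p,y_p)$. Put $y_0:=0$, and let $x_{p+1}$ be the last position of the lane.

**Claim 13.** *For $1\le i\le p$ we have $\max(y_{i-1},x_i)+m\le\min(y_i,x_{i+1})$.*

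*Proof.* We have $x_i+m\le y_i$ by definition. Also $y_{i-1}+2m\le y_i$, since every landing on the lane increases $c_a$ by at least $2m$.

Let $z$ be the value of $c_a$ when the leap departing at $x_i$ was found. Then $z\ge x_i+2m$ and $z\ge y_i\ge y_{i-1}+2m$. So it suffices to show that $z<x_{i+1}+m$. This is clear for $i=p$. For $i<p$, the leap landing at $z$ was found before the one landing at $y_{i+1}$, and the latter is the earliest leap landing at position at least $x_{i+1}+m$. ◁

For $0\le i\le p$, let the $i$-th station of the lane be its subpath between positions $y_i$ and $x_{i+1}$, in whichever order they occur. By Claim 13, the stations appear along the lane in order and are at distance more than $\Delta$. They cover both ends of the lane, and each receives at most two legs. The departure $x_i$ lies in the station immediately before the one containing the landing $y_i$.

Apply Lemma 10 to obtain $J$. Let $S_J$ consist of the first station of each lane and the group of the first leap of $\mathcal L$. Let $T_J$ consist of the last station of each lane and the group of the last leap.

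Suppose that a set $C$ of at most $r$ vertices meets all $S_J$–$T_J$ paths in $J$. The lanes give $r$ disjoint such paths, so $C$ consists of one station on each lane. Take the first leap of $\mathcal L$ that ends in $T$ or lands in a station strictly after the station of $C$ on that lane. Either this leap starts in $S$, or its predecessor lands in a station no later than that of $C$. In the second case it departs from a station strictly before that of $C$. In both cases its group lies on an $S_J$–$T_J$ path avoiding $C$, a contradiction.

By Menger's theorem, $J$ has $r+1$ disjoint $S_J$–$T_J$ paths. Their images in $G$ are connected and pairwise $d$-far, and each of them meets both $S$ and $T$. ∎

*Proof of Theorem 2.* Let $R:=d(100\log n)^{2k-2}$. If $R\ge n$, then every ball of radius $R$ is a component of $G$. We then return one path from each of $k$ components that meet both $S$ and $T$, or one ball for each such component if there are fewer than $k$.

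So assume $R<n$. Attach a new pendant path of length $n$ to each vertex of $S$, and another one to each vertex of $T$. Call the new graph $G'$, and let $S'$ and $T'$ be the sets of free ends. Then $|V(G')|\le n+2n^2\le n^4$, so the parameter $\lambda$ of $G'$ is at most $5\log n$. For $1\le j\le k$ put
$$d_j:=d\,(400\lambda^2)^{k-j}\le R .$$

If there is no $S'$–$T'$ path, we return no balls. Otherwise we start with one path. Given $j<k$ pairwise $d_j$-far paths, Lemma 11 yields either $j+1$ pairwise $d_{j+1}$-far paths, or $j$ balls of radius $d_j$ meeting every $S'$–$T'$ path.

If we reach $k$ paths, we restrict them to $G$. If we obtain balls, we move each center lying on a pendant path to the vertex where that path is attached. Collapsing the pendant paths does not increase distances, so the resulting balls meet every $S$–$T$ path of $G$. ∎

## 4 Applications to fat grid minors

We follow the plan that Reed and Wood [19] used to find grid-like minors. We take many connected sets that are hard to separate, and link them pairwise by many paths. Either two of the linkages cross heavily, or we can pick one path from each so that the picked paths avoid each other. In both cases we get two families with a complicated intersection pattern. The next lemma transfers such a pattern to a realized graph.

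**Lemma 14.** *Let $H\ge9d\lambda$, $\Delta\ge H$, and $\Delta'\ge1$. Let $F$ be a $(5H,\Delta)$-tame forest whose components have at most three leaves each and are pairwise $(\Delta'+2H)$-far. Let $\mathcal Q$ be a family of pairwise $5\Delta$-far, $(5\Delta,\Delta')$-tame paths. Let $I$ be the bipartite graph in which a component of $F$ is adjacent to a path of $\mathcal Q$ if they are at distance at most $H$. Then some multigraph $J$ with a $d$-realization in $G$ satisfies*
$$\operatorname{tw}(I)+1\le2(\operatorname{tw}(J)+1).$$

*Proof.* In this proof, low vertices are always taken from paths of $\mathcal Q$. Mark their feet, and mark all vertices whose degree in $F$ is not two. The marked vertices cut $F$ into paths. Delete the edges and inner vertices of those that are longer than $\Delta$. The remaining components form a system of stations. A low vertex *belongs* to the station containing its foot.

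**Claim 15.** *If low vertices $u$ and $v$ belong to the same station, then they lie on the same path $Q\in\mathcal Q$. Moreover, all low vertices of $Q$ between them have their feet on the same component of $F$.*

*Proof.* The path of the station between the two feet has at most one inner vertex of degree three. So consecutive feet on it are at distance at most $2\Delta$. Hence there are low vertices $u=u_0,\dots,u_p=v$ belonging to the station such that $\operatorname{dist}_G(u_i,u_{i+1})\le2\Delta+2H\le5\Delta$.

It follows that they all lie on one path $Q$, and that the subpath of $Q$ between $u_i$ and $u_{i+1}$ has length at most $\Delta'$. A low vertex on this subpath has its foot within distance $\Delta'+2H$ of the foot of $u_i$, hence on the same component of $F$. These subpaths cover the subpath of $Q$ between $u$ and $v$. ◁

We ignore paths without low vertices, as they are isolated in $I$. We traverse each other path $Q\in\mathcal Q$ as follows, starting at its first low vertex. From the current low vertex, jump to the last vertex of $Q$ that belongs to the same station. If $Q$ has a later low vertex, select the subpath leading to the next one and continue from there.

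The stations visited in this way are distinct. By Claim 15, they include a station on every component of $F$ adjacent to $Q$ in $I$. The ends of a selected subpath belong to different stations, so they are nonadjacent by (1), and the subpath is a leap. By Claim 15 again, each station is visited by at most one path, so it receives at most two legs. Apply Lemma 10 to all selected leaps to obtain $J$.

For a component $C$ of $F$, let $J_C$ consist of its stations and tracks. For a path $Q$, let $J_Q$ consist of the stations it visits together with the groups and legs of its leaps. All these subgraphs are connected, and the subgraphs $J_C$ are pairwise disjoint. A group is connected and lies within distance $2H$ of the leaps, while the paths are pairwise $(4H+1)$-far. So a group contains leaps of at most one path, and the subgraphs $J_Q$ are pairwise disjoint as well. Finally, $J_C$ meets $J_Q$ whenever $CQ\in E(I)$.

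Take a tree decomposition of $J$, and replace each bag by the set of those $C$ and $Q$ whose subgraphs meet it. This gives a tree decomposition of $I$, and the size of each bag at most doubles. ∎

### 4.1 Proof of Theorem 3

The linkages will be tamed at increasing scales, so that Lemma 14 applies to any two of them. We first fix the constants and the scales.

*Proof of Theorem 3.* Let $w$ be given by Theorem 6 for the $h\times h$ grid with every edge subdivided twice, and put $t:=2w+1$. By Theorem 6 and Observation 5, it suffices to apply Lemma 14 with $d=K$ so that $\operatorname{tw}(I)\ge t$.

Let $\Gamma$ be a connected graph of maximum degree three and treewidth at least $t$, for instance a wall. Number its vertices $1,\dots,N$ and its edges $1,\dots,M$. By Theorem 7, choose $m$ so that every bipartite graph with $m$ vertices on each side and no $K_{t,t}$ has fewer than $m^2/M^2$ edges. Put
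$$H_i:=9K\lambda(100\lambda)^i,\qquad \Delta_i:=20\lambda H_i,\qquad D:=5\Delta_M,\qquad R:=D(100\log n)^{2m-2}.$$
Note that $H_{i+1}=5\Delta_i$. Choose $c=c(h)$ so that $c\ge N(m+1)$ and $R+D\le K(100\log n)^c$ for all $n\ge2$.

Suppose that the required separator does not exist. Then for $|X|\le c$ and $\rho\le R+D$, the graph $G-N^\rho[X]$ has a unique component $B(X,\rho)$ with more than half of the weight. This component can only shrink when $X$ or $\rho$ grows. Call a set *big* if it meets $B(X,R)$ for every $X$ with $|X|\le m$.

**Claim 16.** *There are pairwise $D$-far big paths $A_1,\dots,A_N$.*

*Proof.* We construct the paths one by one. We maintain a set $X_i$ of at most $i(m+1)$ vertices such that $A_1,\dots,A_i$ all miss $B(X_i,R)$. Initially $X_0:=\emptyset$.

Given $X_{i-1}$, let $C:=B(X_{i-1},R+D)$. Every vertex within distance $D$ of $C$ lies in $B(X_{i-1},R)$, so $C$ is $D$-far from the earlier paths. Let $Q$ be the path given by Theorem 1 for $G[C]$.

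We show that $Q$ is big. Let $|X|\le m$. The set $B':=B(X\cup X_{i-1},R+D)$ is a connected subset of $C$ with more than half of the weight, so it meets $N[Q]$. Since $N[B']\subseteq B(X,R)$, the path $Q$ meets $B(X,R)$.

Let $A_i$ be the shortest big prefix of $Q$, and let $v$ be its last vertex. Then $A_i-v$ misses $B(X',R)$ for some $X'$ with $|X'|\le m$. We put $X_i:=X_{i-1}\cup X'\cup\{v\}$. ◁

Two big sets cannot be separated by $m$ balls of radius $R$. So for the $i$-th edge $ab$ of $\Gamma$, Theorem 2 gives $m$ pairwise $D$-far paths from $A_a$ to $A_b$. By Corollary 9, we replace each of them by a $(5H_i,\Delta_i)$-tame path with the same ends, lying within distance $\Delta_i/4$ of the old one. Call the resulting family $\mathcal P_i$. Its paths are pairwise $4\Delta_M$-far. We say that two paths are *close* if their distance is at most $H_1$.

*Case 1: for some $i<j$, there are $t$ paths of $\mathcal P_i$ and $t$ paths of $\mathcal P_j$ such that each of the former is close to each of the latter.* Let $F$ be the union of the former, and let $\mathcal Q$ consist of the latter. Since $5\Delta_i\le H_j\le\Delta_M$, Lemma 14 applies with $H=H_i$, $\Delta=\Delta_i$, and $\Delta'=\Delta_M$. As $H_i\ge H_1$, we get $I=K_{t,t}$, which has treewidth $t$.

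*Case 2: there are no such $i$ and $j$.* Pick one path from each $\mathcal P_i$, uniformly and independently. By the choice of $m$, the expected number of close pairs is less than one. So there is a choice $\mathcal Q$ whose paths are pairwise $H_1$-far, that is, $5\Delta_0$-far.

For a vertex $a$ of $\Gamma$, consider the at most three chosen paths that correspond to edges at $a$, and let $Z_a$ be the set of their ends in $A_a$. Corollary 9 gives a $(5H_0,\Delta_0)$-tame tree containing $Z_a$, with at most three leaves, within distance $\Delta_0/4$ of $A_a$. These trees are pairwise $4\Delta_M$-far. Let $F$ be their union. Lemma 14 applies with $H=H_0$, $\Delta=\Delta_0$, and $\Delta'=\Delta_M$. The graph $I$ contains a subdivision of $\Gamma$, so it has treewidth at least $t$.

In both cases $G$ has a $K$-fat $h\times h$ grid minor, a contradiction. ∎

### 4.2 Proof of Theorem 4

The passage from separators covered by few balls to tree decompositions was studied by Abrishami et al. [1]. A short direct argument suffices here. The usual halving recursion accumulates $O(\log n)$ balls along each branch. We keep the number of their connected unions bounded, and cover each union by one larger ball.

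*Proof of Theorem 4.* Let $c$ be as in Theorem 3, and put $R:=K(100\log n)^c$. A node of the recursion is a pair $(U,C)$, where $U$ is a union of balls of radius $R$ and $C$ is a component of $G-U$. We call the components of $G[U]$ *clusters*, and we maintain that $N(C)$ meets at most $4c$ clusters. The roots are the pairs $(\emptyset,C)$ for the components $C$ of $G$.

At a node $(U,C)$, choose one vertex from each cluster meeting $N(C)$. Apply Theorem 3 twice: let $Z_1$ be a balanced separator for unit weights on the chosen vertices, and let $Z_2$ be one for unit weights on $C$. Put $Z:=Z_1\cup Z_2$. The bag of the node is $N(C)\cup(C\cap Z)$. Its children are the pairs $(U\cup Z,C')$, where $C'$ is a component of $G[C]-Z$.

We verify the invariant for a child. At most $2c$ of the new clusters contain a ball of $Z$. Any other new cluster that meets $N(C')$ is an old cluster that meets $N(C)$ and avoids $Z_1$. It lies in the same component of $G-Z_1$ as $C'$, so by the choice of $Z_1$ there are at most $2c$ such clusters.

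Since $N(C')$ lies in the bag of the parent, joining the roots arbitrarily gives a tree decomposition of $G$. By the choice of $Z_2$ we have $|C'|\le|C|/2$, so every branch has at most $\lambda$ nodes. A cluster is therefore a connected union of at most $2c\lambda$ balls of radius $R$, and lies in a ball of radius $2c\lambda(2R+1)$. Each bag is covered by at most $6c$ balls of this radius, which proves the theorem for a suitable $c'$. ∎

## 5 Conclusion

Theorem 2 shows that the least radius for which the coarse Menger conjecture holds in $n$-vertex graphs is polylogarithmic. We have not determined the exponent. Each augmentation costs two logarithms, one for taming the lanes and one for merging the leaps.

Starting the induction from the theorem for two paths [3, 8], whose radius is $O(d)$, improves the bound to $O(d(100\log n)^{2k-4})$ for $k\ge2$. So for $k=3$ and fixed $d\ge 2$, our upper bound is $O(\log^2n)$, while the construction of [15] gives $\Omega(\log n)$ for $d=2$.

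**Question 17.** Must the exponent of $\log n$ in Theorem 2 grow with $k$?

One may also try to put the logarithm back into the number of balls, where it appears in [14].

**Question 18.** If there are no $k$ pairwise $d$-far $S$–$T$ paths, can $S$ be separated from $T$ by $(\log n)^{O_k(1)}$ balls of radius $O_k(d)$?

Our proof does not answer this, since the nested shells of Lemma 8 really can have thickness proportional to $\log n$. For the same reason, it says nothing about the induced version of Menger's theorem [6, 10], in which the balls are required to have radius one.
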